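\documentclass[12pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Top}{\mathsf{T}}
\newcommand{\Bot}{\mathsf{B}}
\newcommand{\New}{\mathsf{N}}
\newcommand{\Penta}{\mathbb{B}_5}
\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\Din}{\mathcal{D}_{\mathrm{in}}}
\newcommand{\Dout}{\mathcal{D}_{\mathrm{out}}}
\newcommand{\hull}[1]{\langle #1 \rangle}

\title{Three crossings certify a flexible embedded polyhedron with 8 vertices}
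\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 Gallet, Grasegger, Legersk\'y, and Schicho discovered a flexible embedded
 polyhedron with $8$ vertices, which is the least possible number.
 They verified their example by computer algebra;
 a later example by Atlason is supported by a virtual model.
 We give an existence proof that can be checked entirely by hand.
 Our polyhedron is built from two line-symmetric octahedra, like the original one,
 and has small integer coordinates.
 It flexes because its edge lengths impose only three conditions on four parameters.
 It is embedded because eight of its faces lie on the boundary of a union of three
 convex polytopes, while the other four run through the interior.
 The latter fact follows from three linear identities among the vertices.
\end{abstract}

\section{Introduction}
\label{introduction}

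The flexible octahedra of Bricard~\cite{Bri97} all intersect themselves.
The first flexible polyhedron without self-intersections is due to
Connelly~\cite{Con77}, and for decades the smallest known one was Steffen's,
with $9$ vertices.
Maksimov~\cite{Mak08} proved that an embedded polyhedron with at most $8$ vertices
cannot flex, with the possible exception of one combinatorial type:
a pentagonal bipyramid with one face subdivided into three.
Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS24} showed that this exception
does occur. The purpose of this paper is a short proof of their result
(see Theorem~\ref{theorem:main}):

\begin{theoremnonr}
 Some embedded polyhedron with $8$ vertices is flexible.
 One can be made from two line-symmetric octahedra by a Nelson construction,
 followed by the subdivision of one face into three.
\end{theoremnonr}

Two things have to be established: that the polyhedron flexes, and that it is embedded.
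In~\cite{GGLS24}, the example comes from a large computer search,
its flex is given by nested radicals with coefficients of up to $16$ digits,
and self-intersections are excluded by a symbolic computation on pairs of faces.
Atlason~\cite{Atl25} found a short synthetic explanation of the flexibility,
by cutting a Bricard octahedron along a symmetric quadrilateral and regluing it.
He also gave a second example, from a line-symmetric and a plane-symmetric octahedron,
with a much wider range of motion.
Its parameters were found with GeoGebra, and its embeddedness is documented by a net
and a virtual model rather than by a written argument.
Even for Steffen's polyhedron, Alexandrov and Volokitin~\cite{AV25} report that no
proof of embeddedness had been published before theirs, which uses a computer.

Thus the part that remained laborious is embeddedness.
We reduce it to three identities between integer vectors, each saying that an edge
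crosses a certain triangle, and to an argument by convexity.
No pairs of faces are tested, and no result from the literature is used.

The construction itself is not ours.
The gluing of octahedra is due to Nelson~\cite{Nel10}.
The family of bipyramids containing our example, its normal position in space,
and the subdivision of a face are taken from~\cite{GGLS24}.
Following the motion of a bipyramid through the distance between its apices
goes back at least to Connelly~\cite{Con78}.
What we add is a member of the family whose flex can be written in one line,
a position for the eighth vertex, and the proof of embeddedness.
The classification of motions by Galois groups in~\cite{GGLS24} is a separate result,
which we neither use nor reprove.

Section~\ref{basics} fixes the terminology.
Section~\ref{motion} describes the flexible bipyramid.
Section~\ref{example} adds the eighth vertex and proves the theorem.

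\section{Basic definitions}
\label{basics}

\subsection{Polyhedra and flexes}

The \emph{pentagonal bipyramid} $\Penta$ is the simplicial complex with
\emph{apices} $\Top, \Bot$, \emph{equator} $(1,2,3,4,5)$, and faces
$\{\Top,i,i+1\}$ and $\{\Bot,i,i+1\}$, with indices modulo~$5$.
Replacing $\{\Bot,1,2\}$ by $\{\New,1,2\}$, $\{\New,\Bot,1\}$, and $\{\New,\Bot,2\}$,
where $\New$ is a new vertex, gives a triangulated sphere $\Sub$ with $8$ vertices.

\begin{definition}
 A \emph{realization} of a finite simplicial complex assigns a point $p_v \in \R^3$
 to each vertex~$v$, and is extended affinely to each simplex.
 It is \emph{embedded} if this extension is injective.
 A \emph{polyhedron} is a realization of a triangulated sphere.
 A \emph{flex} of a realization is a continuous family of pairwise non-congruent
 realizations, indexed by $[0,1)$, that starts at the given one and has constant
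 edge lengths.
\end{definition}

We write $\hull{u,v,\dotsc}$ for the convex hull of $p_u, p_v, \dotsc$
The following standard fact lets us check embeddedness in a single position.

\begin{lemma}
\label{lemma:open}
 Every realization sufficiently close to an embedded one is embedded.
\end{lemma}
\begin{proof}
 Suppose that two distinct points of the complex, with barycentric coordinate vectors
 $x$ and $y$, have the same image.
 Then the positive and the negative part of $x-y$, rescaled to have sum~$1$,
 are points of two disjoint simplices with the same image.
 So a realization is embedded exactly when disjoint simplices have disjoint images.
 By compactness, this condition is open.
\end{proof}

\subsection{The Nelson construction}

Let $\Oct_1$ and $\Oct_2$ be the octahedra with apices $\Top, \Bot$ and equators
$(0,1,2,3)$ and $(0,3,4,5)$, respectively.
A realization of an octahedron is \emph{line-symmetric} if some half-turn
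exchanges every vertex with the opposite one.

\begin{definition}[see \cite{Nel10, GGLS24}]
 Points $p_\Top, p_\Bot, p_0, \dotsc, p_5$ realize both octahedra at once.
 They form a \emph{fitting pair} if $p_0$, $p_1$, $p_5$ are collinear.
 When the two octahedra flex and remain a fitting pair,
 the distance from $p_1$ to $p_5$ is constant, so discarding $p_0$ leaves a flex
 of~$\Penta$. This flex is said to arise by a \emph{Nelson construction}.
\end{definition}

\section{A flexible pentagonal bipyramid}
\label{motion}

We use cylindrical coordinates
$[\varrho,\theta,h] := (\varrho\cos\theta, \varrho\sin\theta, h)$.
Take four parameters $a, z, r > 0$ and $\varphi \in (0,\pi)$,
and define $R > 0$ and $\alpha \in (0,\pi/2)$ by
$R\cos\alpha = r$ and $R\sin\alpha = 5$.
Put $p_\Top = (0,0,a)$, $p_\Bot = (0,0,-a)$, and
\begin{equation}
\label{eq:family}
\begin{aligned}
 p_4 &= [r, 0, z], & p_3 &= [R, \alpha, z], & p_2 &= [r, 2\alpha, z], \\
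 p_5 &= [R, \varphi, -z], & p_0 &= [r, \varphi+\alpha, -z], &
 p_1 &= [R, \varphi+2\alpha, -z].
\end{aligned}
\end{equation}

\begin{lemma}
\label{lemma:family}
 These points form a fitting pair of line-symmetric octahedra,
 whose edge lengths depend only on the three quantities
 \begin{equation}
 \label{eq:invariants}
  az, \qquad a^2+z^2+r^2, \qquad R^2+r^2-2Rr\cos\varphi+4z^2 .
 \end{equation}
\end{lemma}
\begin{proof}
 The map $[\varrho,\theta,h] \mapsto [\varrho,\gamma-\theta,-h]$ is a half-turn
 exchanging $p_\Top$ and $p_\Bot$.
 For $\gamma = \varphi+3\alpha$ it exchanges $p_1$ with $p_3$ and $p_0$ with $p_2$.
 For $\gamma = \varphi+\alpha$ it exchanges $p_5$ with $p_3$ and $p_0$ with $p_4$.
 Since $r = R\cos\alpha$, the point $p_0$ is the midpoint of $p_1$ and $p_5$.
 This proves the first claim.

 The edges $\{0,1\}$, $\{0,5\}$, $\{2,3\}$, $\{3,4\}$ have length $R\sin\alpha = 5$.
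 By the law of cosines, the squared length of $\{1,2\}$, $\{0,3\}$, and $\{4,5\}$
 is the third quantity in~\eqref{eq:invariants}.
 An edge at $\Top$ or $\Bot$ has squared length $a^2+z^2+\varrho^2 \pm 2az$,
 where $\varrho^2$ is $r^2$ or $r^2+25$.
\end{proof}

\begin{proposition}
\label{proposition:flex}
 The realization of~$\Penta$ given by $p_\Top = (0,0,1)$, $p_\Bot = (0,0,-1)$, and
 \begin{equation}
 \label{eq:position}
 \begin{gathered}
  p_4 = (5,0,5), \qquad p_3 = (5,5,5), \qquad p_2 = (0,5,5), \\
  p_5 = (-7,1,-5), \qquad p_1 = (-1,-7,-5)
 \end{gathered}
 \end{equation}
 has a flex that arises by a Nelson construction from two line-symmetric octahedra.
\end{proposition}
\begin{proof}
 The quantities~\eqref{eq:invariants} take the values $5$, $51$, $245$ if we set
 \[
  z = \frac{5}{a}, \qquad r = \sqrt{51-a^2-z^2}, \qquad
  \cos\varphi = \frac{r^2+2z^2-110}{r\sqrt{r^2+25}} .
 \]
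 At $a = 1$ we get $z = r = 5$, $R = \sqrt{50}$, $\alpha = \pi/4$, and
 $\cos\varphi = -7/\sqrt{50}$, so that \eqref{eq:family} becomes~\eqref{eq:position}.
 As $7 < \sqrt{50}$, the formulas define $z$, $r$, $\varphi$ as continuous functions
 of~$a$ near~$1$.
 By Lemma~\ref{lemma:family}, we obtain fitting pairs of line-symmetric octahedra
 with constant edge lengths.
 Different values of~$a$ give non-congruent realizations,
 because $\|p_\Top - p_\Bot\| = 2a$.
\end{proof}

\section{The embedded polyhedron with \texorpdfstring{$8$}{8} vertices}
\label{example}

We extend the realization~\eqref{eq:position} to~$\Sub$ by prolonging the edge from
$\Top$ to $5$ to twice its length:
\begin{equation}
\label{eq:new}
 p_\New := 2p_5 - p_\Top = (-14,2,-11) .
\end{equation}
The polar angles of the vertices $4$, $3$, $2$, $5$, $1$ are, in this order,
\[
 0 \;<\; \pi/4 \;<\; \pi/2 \;<\; \varphi \;<\; \varphi+\pi/2,
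 \qquad \text{with } \varphi < \pi,
\]
and $\New$ has the same polar angle as~$5$; see Figure~\ref{figure:top}.

\begin{figure}[ht]
 \centering
 \begin{tikzpicture}[scale=0.55]
  \coordinate (O) at (0,0);
  \coordinate (P4) at (5,0);
  \coordinate (P3) at (5,5);
  \coordinate (P2) at (0,5);
  \coordinate (P5) at (-7,1);
  \coordinate (P1) at (-1,-7);
  \coordinate (PN) at (-14,2);
  \fill[black!8] (O)--(P4)--(P3)--cycle;
  \fill[black!18] (O)--(P3)--(P2)--cycle;
  \fill[black!8] (O)--(P2)--(PN)--(P1)--cycle;
  \draw (P4)--(P3)--(P2)--(PN)--(P1)--(P2);
  \draw[dashed] (O)--(P4) (O)--(P3) (O)--(P2) (O)--(P1);
  \draw[line width=1.4pt,blue] (P4)--(P5)--(P1);
  \foreach \p in {O,P1,P2,P3,P4,P5,PN} \fill (\p) circle (0.11);
  \node[below right] at (O) {$\Top,\Bot$};
  \node[right] at (P4) {$4$};
  \node[above right] at (P3) {$3$};
  \node[above] at (P2) {$2$};
  \node[left] at (P5) {$5$};
  \node[below] at (P1) {$1$};
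  \node[left] at (PN) {$\New$};
  \node at (3.6,1.7) {$K_1$};
  \node at (1.5,3.6) {$K_2$};
  \node at (-3.5,2.6) {$K_3$};
 \end{tikzpicture}
 \caption{The polytopes $K_1$, $K_2$, $K_3$ of Proposition~\ref{proposition:embedded},
 seen along the line through $p_\Top$ and $p_\Bot$.
 Their walls are dashed. The path $(4,5,1)$ is drawn thick.}
 \label{figure:top}
\end{figure}

We say that a segment \emph{crosses} a triangle if their relative interiors meet.

\begin{lemma}
\label{lemma:crossings}
 The segment $\hull{4,5}$ crosses the triangles $\hull{\Top,\Bot,3}$ and
 $\hull{\Top,\Bot,2}$.
 The segment $\hull{\Top,5}$ crosses the triangle $\hull{\Bot,1,2}$.
\end{lemma}
\begin{proof}
 We have
 \begin{alignat*}{2}
  8p_4 + 5p_5 &= (5,5,15) &&= p_3 + 11p_\Top + p_\Bot, \\
  7p_4 + 5p_5 &= (0,5,10) &&= p_2 + 8p_\Top + 3p_\Bot, \\
  18p_\Top + p_5 &= (-7,1,13) &&= 7p_1 + 10p_2 + 2p_\Bot .
 \end{alignat*}
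 In each line the coefficients are positive and have the same sum on both sides,
 namely $13$, $12$, and $19$. Dividing by this sum gives the crossing point.
\end{proof}

\begin{proposition}
\label{proposition:embedded}
 The realization of~$\Sub$ given by~\eqref{eq:position} and~\eqref{eq:new} is embedded.
\end{proposition}
\begin{proof}
 Let $\Din$ be the subcomplex of~$\Sub$ formed by the four faces at the vertex~$5$,
 and let $\Dout$ be the one formed by the other eight faces.
 Their intersection is the cycle $C = (\Top,4,\Bot,1)$.
 Consider the convex polytopes
 \[
  K_1 = \hull{\Top,\Bot,4,3}, \qquad
  K_2 = \hull{\Top,\Bot,3,2}, \qquad
  K_3 = \hull{\Top,\Bot,2,1,\New},
 \]
 and their union~$U$.
 We show that $\Dout$ is embedded in the boundary of~$U$,
 and that $\Din$ is embedded with $\Din \setminus C$ in the interior of~$U$.
 This proves the statement.

 \emph{Step 1: the three polytopes.}
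 Both $K_1$ and $K_2$ are tetrahedra.
 By Lemma~\ref{lemma:crossings}, the segment $\hull{\Top,\New}$ crosses the face
 $\hull{\Bot,1,2}$ of the tetrahedron $\hull{\Top,\Bot,1,2}$.
 Hence $K_3$ is a convex bipyramid over that triangle, with apices $\Top$ and~$\New$.
 In particular, the midpoint $p_5$ of $\hull{\Top,\New}$ is an interior point of~$K_3$.

 The polytopes $K_1$, $K_2$, $K_3$ lie in the three wedges given by
 \[
  0 \le \theta \le \pi/4, \qquad
  \pi/4 \le \theta \le \pi/2, \qquad
  \pi/2 \le \theta \le \varphi+\pi/2 .
 \]
 These wedges have openings less than~$\pi$, and their total opening is less than~$2\pi$.
 Each $K_j$ meets the boundary of its wedge in the two facets containing
 $\hull{\Top,\Bot}$, which we call its \emph{walls}.
 The remaining facets are
 \begin{align*}
  K_1 \colon \quad & \hull{\Top,3,4},\ \hull{\Bot,3,4}, \\
  K_2 \colon \quad & \hull{\Top,2,3},\ \hull{\Bot,2,3}, \\
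  K_3 \colon \quad & \hull{\Top,1,2},\ \hull{\New,1,2},\
                     \hull{\New,\Bot,1},\ \hull{\New,\Bot,2} .
 \end{align*}
 These are exactly the eight faces of~$\Dout$.
 Their relative interiors lie inside the respective open wedges,
 where $U$ coincides with~$K_j$. So $\Dout$ is mapped into the boundary of~$U$.

 \emph{Step 2: each of the two parts is embedded.}
 The position of the wedges gives
 \[
  K_1 \cap K_2 = \hull{\Top,\Bot,3}, \qquad
  K_2 \cap K_3 = \hull{\Top,\Bot,2}, \qquad
  K_1 \cap K_3 = \hull{\Top,\Bot} .
 \]
 Thus any two of the polytopes meet in a common face.
 Consequently, any two of their facets meet only in the convex hull of their common
 vertices, and $\Dout$ is embedded.
 Likewise, the faces of~$\Din$ are facets of the tetrahedra $\hull{\Top,\Bot,4,5}$ and
 $\hull{\Top,\Bot,5,1}$.
 These lie in the wedges $0 \le \theta \le \varphi$ and
 $\varphi \le \theta \le \varphi+\pi/2$, so they meet only in their common facet
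 $\hull{\Top,\Bot,5}$. Hence $\Din$ is embedded too.

 \emph{Step 3: $\Din \setminus C$ is mapped into the interior of~$U$.}
 Let $\Gamma$ be the path $\hull{4,5} \cup \hull{5,1}$ without its endpoints
 $p_4$ and~$p_1$.
 By Lemma~\ref{lemma:crossings}, it passes through points $c_3$ and $c_2$ in the
 relative interiors of the walls $\hull{\Top,\Bot,3}$ and $\hull{\Top,\Bot,2}$.
 Each of these walls has one of the polytopes on either side,
 so $c_3$ and $c_2$ are interior to~$U$. So is $p_5$, by Step~1.
 The rest of~$\Gamma$ consists of the open segments between consecutive points of
 \[
  p_4, \quad c_3, \quad c_2, \quad p_5, \quad p_1 .
 \]
 The endpoints of each such segment belong to the same~$K_j$,
 but not to a common facet of it.
 Hence all of~$\Gamma$ is interior to~$U$.

 Every point of $\Din \setminus C$ is mapped to the image of a point of~$\Gamma$
 under a homothety with center $p_\Top$ or $p_\Bot$ and ratio in $(0,1]$.
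 Such a homothety maps $U$ into itself, because every $K_j$ is convex and contains
 $p_\Top$ and~$p_\Bot$.
 It therefore maps interior points of~$U$ to interior points of~$U$.
\end{proof}

\begin{theorem}
\label{theorem:main}
 The realization of~$\Sub$ given by~\eqref{eq:position} and~\eqref{eq:new} has a flex
 consisting of embedded polyhedra.
 The restriction of this flex to the vertices of~$\Penta$ arises by a Nelson
 construction from two line-symmetric octahedra.
\end{theorem}
\begin{proof}
 During the flex of Proposition~\ref{proposition:flex},
 the non-degenerate triangle $\hull{\Bot,1,2}$ moves rigidly.
 Let $p_\New$ move with it, under the unique direct isometry that carries the initial
 triangle to the current one.
 Then $p_\New$ depends continuously on~$a$, and the three edges at~$\New$ keep their
 lengths.
 By Proposition~\ref{proposition:embedded} and Lemma~\ref{lemma:open},
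 there is an $\varepsilon > 0$ such that these realizations of~$\Sub$ are defined and
 embedded for $|a-1| < \varepsilon$.
 Taking $a = 1 + \varepsilon t$ with $t \in [0,1)$ gives the flex.
\end{proof}

\begin{remark}
 The heights in~\eqref{eq:position} need not be guessed.
 Keep $p_\Top$, $p_\Bot$, and the horizontal coordinates,
 and replace the heights $\pm 5$ by $\pm k$.
 The identities of Lemma~\ref{lemma:crossings} become
 \begin{align*}
  8p_4 + 5p_5 &= p_3 + (6+k)\,p_\Top + (6-k)\,p_\Bot, \\
  14p_4 + 10p_5 &= 2p_2 + (11+k)\,p_\Top + (11-k)\,p_\Bot, \\
  (2k+8)\,p_\Top + p_5 &= 7p_1 + 10p_2 + (2k-8)\,p_\Bot .
 \end{align*}
 All coefficients are positive exactly when $4 < k < 6$,
 and the proof goes through for every such~$k$.
\end{remark}

We chose the example for the brevity of its verification and have not estimated its
range of motion. For a physical model, the polyhedron of~\cite{Atl25} is likely to be
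the better choice.

\end{document}
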